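\documentclass[pra,twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}_2}

\begin{document}

\title{The number of syndrome measurements needed for fault-tolerant
error correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, how many stabilizer measurements
almost every $[[n,k,d]]$ stabilizer code needs in order to tolerate $t$
faults, $2\le t\le (d-1)/2$, when errors can occur \emph{during} the
measurement sequence. The answer is $\Theta(t\log n)$ under the weak
conditions of fault tolerance and $\Theta(n-k+t\log n)$ under the strong
conditions used in concatenation. The lower bounds allow every measurement
to be conditional on earlier outcomes. A typical code of linear distance
therefore needs $\Theta(n\log n)$ measurements, where $O(n)$ had been
conjectured. The upper bounds hold for every code. We also show that
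$2t+1$ conditional repetitions of an arbitrary list of generators give
strong fault tolerance, and that this number is optimal. The best earlier
bound was quadratic in $t$.
\end{abstract}

\maketitle

Quantum error correction has to be carried out with the same unreliable
gates whose errors it is meant to remove. Shor \cite{Shor}, and DiVincenzo
and Shor \cite{DS}, showed how to measure a stabilizer so that one fault
damages at most one data qubit. Such a fault may also falsify the outcome,
so a single syndrome cannot be trusted. For one error, Plenio, Vedral and
Knight \cite{PVK} dealt with this by generating a second syndrome only if
the first is nonzero. Shorter conditional sequences for small distances
were found by Zalka \cite{Zalka} and by Delfosse and Reichardt \cite{DR}.
For $t$ faults and an arbitrary code, Shor's rule takes up to $(t+1)^2$
rounds of syndrome extraction. Tansuwannont, Pato and Brown \cite{TPB}
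reduced this to $(t+3)^2/4-1$ while keeping the \emph{strong} conditions
of fault tolerance, which are those needed for concatenation \cite{AGP}.

One may also measure other elements of the stabilizer group. In this way
Delfosse, Reichardt and Svore \cite{DRS} met the \emph{weak} conditions
with $O(d\log d)$ measurements for any code whose distance $d$ is
polynomial in its length $n$. Explicit sequences for structured codes are
given in \cite{AM}. The authors of \cite{DRS} found no matching lower
bound and conjectured that $O(d)$ measurements suffice. Counting the
incoming errors gives a lower bound of order $d\log(2+n/d)$, which at
constant rate is the cost of recovery with perfect devices \cite{LGL}.
This rules out the conjecture for $d=n^\alpha$ with $\alpha<1$, for a
reason unrelated to faults, but it leaves the case of linear distance
open. Wrong outcomes alone cannot decide that case, since they can be
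handled with $O(n)$ measurements \cite{Fujiwara,Campbell}.

Here we show that data errors during the sequence force $\Omega(t\log n)$
measurements for almost all codes. The conjecture thus fails at linear
distance, and the upper bound of \cite{DRS} is optimal in general. We then
give a decoding rule that meets the strong conditions for every code,
either with $n-k+O(t\log n)$ measurements or with $2t+1$ rounds of
prescribed generators.

We first recall the setting. Logarithms are to base two. A Pauli operator
modulo phase is a vector $e\in\F^{2n}$, and its weight $|e|$ is the number
of qubits on which it acts. The bit $\langle g,e\rangle$ is one if $g$ and
$e$ anticommute. An $[[n,k,d]]$ code with $k\ge1$ is given by a space $S$
of commuting operators, of dimension $m=n-k$. Every error of weight less
than $d$ that commutes with $S$ lies in $S$. We take $1\le t\le(d-1)/2$.
The quantum Singleton bound $m\ge 2(d-1)$ \cite{KL} then gives $m\ge4t$,
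so that $t<n/4$ and $n\ge5$.

A protocol measures $g_1,\dots,g_M\in S$, one at a time, and then applies
a Pauli correction $R$. The choice of each $g_j$, the decision to stop and
the correction may all depend on the outcomes obtained so far. A
\emph{history} consists of an incoming error $e_0$ and, for each step $j$,
a new data error $u_j$ and an outcome flip $f_j\in\{0,1\}$. It produces
the \emph{record} $y_1,\dots,y_M$ according to
\begin{equation}
 y_j=\langle g_j,e_{j-1}\rangle+f_j,\qquad e_j=e_{j-1}+u_j ,
 \label{model}
\end{equation}
and its \emph{cost} is
\begin{equation}
 c=\sum_j\max(|u_j|,f_j).
\end{equation}
With verified cat states and transversal gates \cite{Shor}, a fault in
step $j$ adds at most one single-qubit error, up to stabilizers, and may
at the same time flip $y_j$. Hence $s\le t$ circuit faults give a history
with $c\le s$. This includes the two-qubit gate errors discussed in
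\cite{PVK}, and faults in applying $R$ are counted in $u_M$. General
errors reduce to Pauli errors by linearity. Our lower bounds use only
single-qubit data errors between measurements, each of which is one
physical fault.

Call a history \emph{light} if $|e_0|+c\le t$. A protocol is \emph{weakly}
$t$-fault-tolerant if, for every light history, $e_M+R$ equals an error of
weight at most $c$ modulo $S$. It is \emph{strongly} $t$-fault-tolerant if
in addition, for arbitrary $e_0$ and $c\le t$, the error $e_M+R$ has the
syndrome of an error of weight at most $c$. These are the conditions of
\cite{DR,AGP,TPB}.

An example shows how errors during the sequence can conceal an incoming
error. Take Shor's code with $2t+1$ blocks of $4t+2$ qubits. It has
distance $2t+1$, and its generators are $Z_iZ_{i+1}$ within each block
together with operators of $X$ type. Let a round measure all generators,
those in the first block in order of decreasing $i$. Start with the error
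$X_1$. In round $j$, let the error $X_{j+1}$ occur after $Z_{j+1}Z_{j+2}$
is measured and before $Z_jZ_{j+1}$ is. The one violated check always
moves to a place that has just been inspected, so the record is zero. After
$N\le2t$ rounds the error is $X_1\cdots X_{N+1}$, and any error with the
same syndrome has weight at least $\min(N+1,4t+1-N)=N+1$.

Fix $s\le t$ and split this history in two. The first part has no incoming
error and contains the faults of the first $s$ rounds. The second contains
$X_1$ and the remaining faults. As Eq.~(\ref{model}) is linear, the two
parts give the same record and receive the same correction. Suppose the
protocol stops on this record after $N\le t+s$ rounds. Both costs are then
at most $t$, and they add up to $N$. Strong fault tolerance would give
$X_1\cdots X_{N+1}$ the syndrome of an error of weight at most $N$, which
is impossible. If $N\le t+s-1$, both parts are light, and weak fault
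tolerance fails in the same way. With these generators, a correct input
and $s$ faults can therefore force $t+s+1$ rounds under the strong
conditions and $t+s$ rounds under the weak ones.

This example relies on a particular list of checks. We now show that for
almost all codes an error can be concealed whatever stabilizers are
measured. Let $n$ be sufficiently large, choose $S$ uniformly among the
commuting subspaces of dimension $m$, and put
\begin{equation}
 L=\lfloor n^{1/5}\rfloor,\qquad D=L/\log L .
\end{equation}
We shall prove that, except with probability $2^{-0.08n}$, the code has
the following two properties.

\smallskip\noindent
(A) \emph{Every nonzero element of $S$ has weight greater than $n/6$.}

\smallskip\noindent
(B) \emph{For all independent $g_1,\dots,g_L\in S$ and all $x\in\F^L$,
some error $e$ with $|e|\le7D$ has $\langle g_i,e\rangle=x_i$ for every
$i$.}
\smallskip

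Property (B) says that one fault can be made to control of order $\log n$
outcomes on average. It must hold for \emph{all} choices of the $g_i$,
because the protocol is designed with knowledge of the code.

Let us first derive the lower bound from (A) and (B). Take a weakly
$t$-fault-tolerant protocol with $t\ge2$, and let $g_1,\dots,g_M$ be the
operators it measures when there are no errors at all. The correction for
this zero record must lie in $S$. Any history that gives zero outcomes on
$g_1,\dots,g_M$ follows the same branch of the protocol and is left
uncorrected.

Suppose $t\le\sqrt n$. A nonzero incoming error of weight at most $t$ is
not in $S$, by (A), so it must anticommute with some $g_j$. Errors of
weight $\lfloor t/2\rfloor$ therefore have distinct outcomes on
$g_1,\dots,g_M$, and
\begin{equation}
 M\ge\log\binom{n}{\lfloor t/2\rfloor}\ge\frac t6\log n .
\end{equation}

Suppose next that $t>\sqrt n$, so that $m\ge L$, and put
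$q=\lfloor t/8\rfloor$. Cut the sequence into $\lceil M/L\rceil$
consecutive blocks of at most $L$ measurements. The operators of each block
lie in an $L$-dimensional subspace of $S$. Begin with any error of weight
$2q+1$. Just before each block, use (B) to add an error of weight at most
$7D$ that makes the accumulated error commute with the whole block. The
first addition is counted as part of $e_0$. The record of this history is
zero.

If $7D\lceil M/L\rceil\le q$, then $c\le q$ and $|e_0|+c\le3q+1\le t$,
while $q<|e_M|\le3q+1$. Fault tolerance requires $e_M+v\in S$ for some $v$
with $|v|\le q$. But $e_M+v$ is nonzero and has weight at most
$4q+1\le n/6$, contrary to (A). Hence $M>(q/7)\log L-L$, and the
right-hand side is $(1-o(1))(t/280)\log n$. In both cases,
\begin{equation}
 M\ge\frac{t\log n}{300}.
 \label{lower}
\end{equation}
A strongly fault-tolerant protocol also needs $M\ge n-k$. Otherwise some
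incoming error with nonzero syndrome commutes with all the $g_j$, and it
survives a run without faults.

We turn to the proof of (A) and (B). There are
$\prod_{i<j}(2^{2n-i}-2^i)$ ordered $j$-tuples of independent commuting
operators, and the symplectic group permutes them transitively. For
$j\le m$, the probability that a given tuple lies in $S$ is therefore
\begin{equation}
 \prod_{i=0}^{j-1}\frac{2^m-2^i}{2^{2n-i}-2^i}\le2^{-nj+j(j-1)/2}.
 \label{contain}
\end{equation}
At most $2^{nh(1/6)}3^{n/6}\le2^{0.915n}$ operators have weight at most
$n/6$, where $h$ is the binary entropy. Taking $j=1$, we see that (A)
fails with probability at most $2^{-0.085n}$.

For (B), take independent $g_1,\dots,g_L\in S$ and write
$\Phi(e)=(\langle g_i,e\rangle)_{i\le L}$. We call the $2n$ vectors
$\Phi(X_1),\Phi(Z_1),\dots,\Phi(X_n),\Phi(Z_n)$ the \emph{columns} of the
tuple. They determine the tuple. We try to build a large set
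$A\subseteq\F^L$ of short sums of columns, starting from $A=\{0\}$.

As long as $|A|<2^{L-D}$, carry out the following stage. Start with
$T=\emptyset$. While $|A+T|<L|A|$ and there is a column $a$ for which more
than $|A|/L$ points of $A+a$ lie outside $A+T$, add $a$ to $T$. Each
addition enlarges $A+T$ by more than $|A|/L$, so the stage ends with
$1\le|T|\le L^2$. If $|A+T|\ge L|A|$, replace $A$ by $A+T$. Otherwise we
say that the construction \emph{stalls} at the pair $(A,B)$, where
$B=A+T$. At most $L/\log L=D$ stages can succeed, as each multiplies $|A|$
by at least $L$.

Suppose that the construction does not stall and that (A) holds. We end
with $|A|\ge2^{L-D}$, and each point of $A$ is $\Phi(e)$ for some $e$ with
$|e|\le D$. Let $U,U'$ be independent and uniform on $A$. Independently,
let $\xi$ be a sum of $\ell=\lceil4D\rceil$ independent errors, each a
uniform choice from $I,X,Y,Z$ on a uniformly chosen qubit. For $w\in\F^L$
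put $g_w=\sum_iw_ig_i$ and $\alpha(w)=\mathbb E(-1)^{w\cdot U}$.
Parseval's identity gives $\sum_w\alpha(w)^2=2^L/|A|\le2^D$. By Fourier
inversion and (A),
\begin{align}
 &2^L\Pr[U+U'+\Phi(\xi)=x]\nonumber\\
 &\quad=\sum_w(-1)^{w\cdot x}\alpha(w)^2
        \Bigl(1-\frac{|g_w|}{n}\Bigr)^{\ell}\nonumber\\
 &\quad\ge1-(5/6)^{\ell}\,2^D>0,
 \label{fourier}
\end{align}
since $(5/6)^4<1/2$. Every $x$ thus comes from an error of weight at most
$2D+\ell\le7D$, as (B) demands.

It remains to show that, for almost all codes, no tuple stalls. At a stall
we have
\begin{equation}
 |A|<2^{L-D},\qquad |B|<L|A|,
 \label{stall}
\end{equation}
and all $2n$ columns belong to the set
\begin{equation}
 P=\{a\in\F^L:\ |(A+a)\setminus B|\le|A|/L\}.
\end{equation}
The pair $(A,B)$ is determined by the successive sets $T$. There are at
most $D+1\le L$ of these, each with at most $2^{L^3}$ possible values. So
the pair belongs to a family of at most $L\,2^{L^4}$ pairs, and this
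family does not depend on $S$. Describing a set that contains all the
columns by a few of them is the fingerprint idea of Kleitman and Winston
\cite{KW}. Fix a pair obeying Eq.~(\ref{stall}), and let $H$ denote
Shannon entropy. We need the following fact.

\smallskip\noindent
(C) \emph{For every random variable $Y$ with values in $P$ there are
$j\ge1$ and a surjective linear map $\pi:\F^L\to\F^j$ with
$H(\pi Y)\le j/4$.}
\smallskip

To prove it, let $U$ be uniform on $A$ and independent of $Y$. The sum
$U+Y$ lies outside $B$ with probability at most $1/L$. Conditioning on
whether it does gives $H(U+Y)\le1+\log|B|+L/L$, and so
\begin{equation}
 H(U+Y)-H(U)\le\log L+2 .
 \label{gain}
\end{equation}
Let $Y^{(K)}$ be a sum of $K$ independent copies of $Y$. The left-hand
side of Eq.~(\ref{gain}) is the mutual information $I(Y;U+Y)$, which
cannot increase when an independent variable is added to $U$. Every
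further copy of $Y$ therefore adds at most $\log L+2$ to the entropy (the
Kaimanovich--Vershik inequality), and
\begin{equation}
 H(Y^{(K)})\le H(U+Y^{(K)})\le L-D+K(\log L+2).
\end{equation}
Put $\Delta_i=L-H(Y^{(2^i)})$ and $b=\lfloor\frac12\log L\rfloor$. The
$\Delta_i$ do not increase with $i$, and for large $L$ we have
$\Delta_0\le L$ and $\Delta_b\ge D/2>L(54/55)^b$. Some $i<b$ must
therefore satisfy $\Delta_{i+1}\ge(54/55)\Delta_i$. Write
$\Delta=\Delta_i>0$ and $V=Y^{(2^i)}$, and let $V'$ be an independent copy
of $V$. Then
\begin{equation}
 \eta:=H(V+V')-H(V)\le\Delta/55 .
\end{equation}

We now use the entropic polynomial Freiman--Ruzsa theorem of Gowers,
Green, Manners and Tao (Theorem 1.8 of \cite{GGMT}, with both variables
equal to $V$), which was applied to a different coding problem in
\cite{ASSV}. It states that for any random variable $V$ in $\F^L$, with
$\eta$ defined as above, there is a subspace $W$ such that
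\begin{equation}
 2H(V+U_W)-H(V)-\dim W\le11\eta ,
 \label{pfr}
\end{equation}
where $U_W$ is uniform on $W$ and independent of $V$. Let $\pi$ be the
quotient map by $W$ and let $j=L-\dim W$. Since
$H(V+U_W)=H(\pi V)+\dim W$, Eq.~(\ref{pfr}) gives
\begin{equation}
 2H(\pi V)+\Delta-j\le\Delta/5 .
\end{equation}
In particular $j\ge4\Delta/5>0$. Also $H(V)\le H(\pi V)+\dim W$, which
means $H(\pi V)+\Delta-j\ge0$. It follows that
$H(\pi V)\le\Delta/5\le j/4$. Finally $H(\pi Y)\le H(\pi V)$, because
$\pi V$ is a sum of independent copies of $\pi Y$. This proves (C).

A random code is unlikely to contain a tuple whose columns have a quotient
of low entropy, a principle used for classical codes in \cite{MRRSW}. Let
$p$ be the probability that $S$ contains an independent $L$-tuple with all
its columns in $P$. If $p>0$, condition on this event and select one such
tuple for each $S$. Its columns $a_1,\dots,a_{2n}$ are now random
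variables. Apply (C) to $Y=a_J$, where $J$ is an independent uniform
index. The resulting map $\pi$ depends only on the distribution of $Y$,
and not on the particular $S$.

Regarded as a $j\times L$ matrix of rank $j$, the map $\pi$ turns the
selected tuple into a tuple $\Gamma$ of $j$ independent elements of $S$,
with columns $\pi a_i$. On the one hand,
\begin{equation}
 H(\Gamma)\le\sum_{i=1}^{2n}H(\pi a_i)\le2nH(\pi Y)\le\frac{nj}{2}.
 \label{Hup}
\end{equation}
On the other hand, by Eq.~(\ref{contain}) no value of $\Gamma$ has
conditional probability above $2^{-nj+j(j-1)/2}/p$, so
\begin{equation}
 H(\Gamma)\ge nj-\frac{j(j-1)}2+\log p .
\end{equation}
Together these give $\log p\le-j(n-j+1)/2\le-n/2$. Summing over all pairs
and using $L^4\le n^{4/5}$, the probability that any tuple stalls is at
most $L\,2^{L^4-n/2}\le2^{-n/3}$. This completes the proof of (A) and (B),
and with it that of Eq.~(\ref{lower}).

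The conjecture of \cite{DRS} is phrased for classical linear codes, and
the argument covers them too. Let the check space $S$ be a random subspace
of $\F^n$ of dimension $n/2$. The code and its dual have distance above
$n/10$ with probability tending to one. There are now $n$ columns, and the
bounds in Eqs.~(\ref{contain}) and (\ref{Hup}) become $2^{-nj/2}$ and
$nj/4$, so $p\le2^{-n/4}$. In Eq.~(\ref{fourier}), let each term of $\xi$
flip a random bit with probability $1/2$. Then $5/6$ becomes $9/10$, and
$\ell=\lceil7D\rceil$ gives (B) with $10D$ in place of $7D$. The same
concealed history shows that $\Omega(n\log n)$ parity checks are needed.

Next we construct protocols that reach these bounds. The difficulty is
that correcting the \emph{final} error of the simplest history can leave
more errors than there were faults \cite{DRS}. We instead find a history
with the fewest faults, charge nothing for its incoming error, and correct
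only its \emph{incoming} syndrome. Correcting only the early part of an
inferred history was proposed in \cite{DRS} for the weak conditions.
Decoding the whole record of $O(d)$ rounds is familiar from topological
memories \cite{DKLP}. Zhang and Liu \cite{ZL} recently used a reduced
charge for incoming errors, and pairs of histories with equal records, to
find the number of rounds up to constants for sparse checks under
stochastic noise. What we add is an exchange argument that gives the exact
strong conditions for any code.

Let $G\subseteq S$ be a subspace that contains all the measured operators,
and assume that
\begin{equation}
 |v|\le2t\ \text{ and }\ \sigma(v)=0\quad\Longrightarrow\quad v\in S,
 \label{G}
\end{equation}
where $\sigma$ is the syndrome with respect to $G$. This holds for $G=S$.
Fix a record, and call any history that produces it an \emph{explanation}.
Choose an explanation of least cost, with no restriction on its incoming
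error, and mark its quantities with a hat. Another explanation \emph{meets}
it at time $\tau\in\{0,\dots,M\}$ if $\sigma(e_\tau)=\sigma(\hat e_\tau)$.

At such a time we may follow either history up to step $\tau$ and continue
with the faults of the other. The result is again an explanation, so it
costs at least $\hat c$. Splitting each cost at $\tau$, we obtain
\begin{equation}
 \hat c_{\le\tau}\le c_{\le\tau},\qquad \hat c_{>\tau}\le c_{>\tau}.
 \label{exchange}
\end{equation}
To this explanation and meeting time we associate the operator
\begin{equation}
 Q=e_\tau+\sum_{j\le\tau}\hat u_j .
\end{equation}
Its syndrome is $\sigma(\hat e_0)$, whichever explanation was used. By the
first inequality in Eq.~(\ref{exchange}),
\begin{equation}
 |e_M+Q|\le\hat c_{\le\tau}+c_{>\tau}\le c .
 \label{residual}
\end{equation}

Now let two light explanations meet the cheapest one at times
$\tau\le\tau'$. Their operators differ by
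$Q+Q'=e_\tau+e'_{\tau'}+\sum_{\tau<j\le\tau'}\hat u_j$. By the second
inequality in Eq.~(\ref{exchange}),
\begin{equation}
 |Q+Q'|\le(|e_0|+c_{\le\tau})+(|e'_0|+c')+c_{>\tau}\le2t .
\end{equation}
Since $\sigma(Q+Q')=0$, Eq.~(\ref{G}) gives $Q+Q'\in S$. We therefore take
$R$ to be the operator $Q$ of any light explanation that meets the
cheapest one, and $R=\hat e_0$ if there is none. In either case
$\sigma(R)=\sigma(\hat e_0)$, and Eq.~(\ref{residual}) yields the
following.

\smallskip\noindent
(D) \emph{If every light explanation meets the chosen cheapest one, $R$
satisfies the weak conditions for this record. If $G=S$ and every
explanation of cost at most $t$ meets it, $R$ satisfies the strong
conditions.}
\smallskip

One way to force a meeting is to measure
$M=\dim G+\lceil10t\log n\rceil$ elements of $G$, drawn uniformly and
independently. If two histories of cost at most $t$ have the same record
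and never meet, their sum has cost at most $2t$, a zero record, and
$\sigma(e_\tau)\ne0$ for all $\tau$. Fix an incoming syndrome and a fault
pattern for which the syndrome never vanishes. Each outcome is then an
independent fair bit, and the record is zero with probability $2^{-M}$.
There are $(6n+1)M$ fault patterns of cost one, and $M\le2n^2$. The number
of cases to exclude is thus at most
\begin{equation}
 2^{\dim G}[(6n+1)M+1]^{2t}<2^{\dim G}n^{10t}\le2^M ,
\end{equation}
so some fixed sequence excludes all of them.

With $G=S$, statement (D) makes this sequence strongly fault-tolerant. To
recover the weak bound of \cite{DRS} in our model, span $G$ by
$\lceil4t\log n\rceil$ random elements of $S$. Fewer than $n^{4t}$ errors
have weight at most $2t$, and each of them outside $S$ anticommutes with
half of $S$. Hence some such $G$ obeys Eq.~(\ref{G}), and then
$M\le15t\log n$.

Random stabilizers have high weight, and one may prefer to repeat a given
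list of generators of $S$. In that case we compute $\hat c$ for the record
of the first $N$ rounds, for $N=1,2,\dots$, and act according to
Table~\ref{rule}.

\begin{table}[ht]
\begin{tabular}{|l|l|}\hline
 Situation after $N$ rounds & Action\\ \hline\hline
 $N\ge t+\hat c+1$ & Stop and apply $R$\\ \hline
 Weak protocol only: & Stop and apply the $R$\\
 $N=t+\hat c$, and a cheapest & obtained with this\\
 explanation has $\hat e_0=0$ & cheapest explanation\\ \hline
 Otherwise & Measure another round\\ \hline
\end{tabular}
\caption{The conditional stopping rule. Here $\hat c$ is the least cost of
an explanation of the record so far.}
\label{rule}
\end{table}

In the first line of the table, the cheapest explanation and any other of
cost at most $t$ have faults in at most $t+\hat c<N$ rounds. Some round is
free of faults in both. Its outcomes are the true syndrome in both, so the
two meet and (D) applies. In the second line, a light explanation either
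has $e_0=0$ and meets the cheapest one at time zero, or has $c\le t-1$,
and then the same count applies.

If $s\le t$ faults actually occur, then $\hat c\le s$ throughout, so both
protocols stop by round $t+s+1$. If the input is also correct, the weak
protocol stops by round $t+s$. Indeed, at that round either $\hat c<s$, or
the true history is a cheapest explanation with $e_0=0$. A light history
with $e_0\ne0$ has cost at most $t-1$, so the weak protocol stops within
$2t$ rounds on every light history. We may therefore cut off the two
protocols at $2t+1$ and $2t$ rounds in all runs. For $t=1$ the weak
protocol stops after a zero first syndrome and otherwise measures a second
one, which is the stopping rule of \cite{PVK}.

Our results can be collected as follows.

\smallskip\noindent
\emph{Every $[[n,k,d]]$ stabilizer code, for every $1\le t\le(d-1)/2$, has
a weakly $t$-fault-tolerant sequence of at most $15t\log n$ stabilizer
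measurements, and a strongly $t$-fault-tolerant sequence of
$n-k+\lceil10t\log n\rceil$ measurements.}

\smallskip\noindent
\emph{For all sufficiently large $n$, every $k\ge1$ and all but a fraction
$2^{-0.08n}$ of the $[[n,k]]$ stabilizer codes, these numbers are optimal
up to a constant factor for every $2\le t\le(d-1)/2$. Any weakly
$t$-fault-tolerant protocol, conditional or not, makes at least
$(t\log n)/300$ measurements, even in a run without errors. A strongly
$t$-fault-tolerant protocol also makes at least $n-k$.}

\smallskip\noindent
\emph{For every stabilizer code and every list of generators, strong fault
tolerance is achieved with at most $t+s+1$ rounds when $s\le t$ faults
occur. Weak fault tolerance is achieved with at most $2t$ rounds, and with
at most $t+s$ on a correct input. For every $t$ there are a code of
distance $2t+1$ and a list of generators for which none of these numbers
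can be lowered.}
\smallskip

Almost all codes of a fixed rate below one have linear distance
\cite{CRSS}. Using that distance in full thus costs $\Theta(n\log n)$
measurements, and the logarithm is due entirely to data errors that occur
while the syndrome is being read. When $t\log n=o(n-k)$, by contrast,
strong fault tolerance costs only $(1+o(1))(n-k)$ measurements for any
code. With prescribed generators, our bound improves on that of \cite{TPB}
for all $t\ge3$: it gives $7$ rounds instead of $8$ at $t=3$, and $19$
instead of $35$ at $t=9$.

We have counted measurements and not classical work, and we do not claim
that a cheapest explanation can be found efficiently for a general code.
Equation~(\ref{lower}) is asymptotic, and our proof needs very large $n$.
It concerns protocols that measure one stabilizer at a time, so it does
not restrict schemes with encoded ancilla blocks. It does imply that,
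among codes of linear distance, only an exponentially small fraction can
be corrected fault-tolerantly to full distance with $O(n)$ such
measurements.

\end{document}
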